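\documentclass{amsart}
\usepackage{amssymb}
\usepackage[initials]{amsrefs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}
\title{Virtual Hodge numbers of Chow varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Hu's conjecture on the virtual Hodge numbers of Chow varieties for cycles of every positive dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $C_{p,d}(\PP^n)$ be the Chow variety of effective $p$-cycles of degree $d$ in complex projective space. The virtual Hodge numbers of a complex variety $Y$ are
\[
e^{a,b}(Y)=\sum_i(-1)^i h^{a,b}(H^i_c(Y;\QQ)).
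\]
We call $a+b$ the weight. The sum of the virtual Hodge numbers of weight $k$ is the $k$-th virtual Betti number. Lawson and Yau \cite{lawson-yau} computed the Euler characteristic of $C_{p,d}(\PP^n)$. Hu \cite{hu-2013} proved that its virtual Hodge numbers satisfy $e^{a,0}=0$ for $a>0$ and $\sum_{a-b=i}e^{a,b}=0$ for $i\neq0$. He conjectured \cite{hu-2021}*{Conjecture 4.1} that
\[
e^{a,b}(C_{p,d}(\PP^n))=0\quad\text{for all }a\neq b.
\]
This is true for zero-cycles and for divisors. Chen and Hu \cite{chen-hu} recently found Chow varieties of space curves with odd rational cohomology that is not of Hodge--Tate type. As they point out, this leaves the conjecture undecided, because different cohomological degrees may cancel in $e^{a,b}$. We show that the conjecture fails for every $p\geq1$.

\begin{theorem}\label{theorem:1.1}
For every $p\geq1$, there is an integer $d_0$ with the following property. If $d\geq d_0$, then for all but finitely many $n$, the Chow variety $C_{p,d}(\PP^n)$ has a nonzero virtual Hodge number of odd weight. For $p=1$, the same holds for odd virtual Betti numbers, and some $C_{1,d}(\PP^n)$ with $d\leq13$ and $n\leq7$ has a nonzero odd virtual Betti number.
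\end{theorem}

In particular, the classes of these Chow varieties in the Grothendieck ring are not polynomials in the class of the affine line. By Katz's theorem \cite{hausel-villegas}*{Appendix}, their numbers of points over finite fields are not given by a polynomial in the size of the field.

We use the dependence on $n$ to isolate the irreducible subvarieties that span a linear space of dimension $d+p-7$. For curves, we then pass to the normalization, so that no classification of singularities is needed. Exactly one contribution of weight $11$ survives, up to a Tate twist. It comes from the cusp form of weight $12$, through curves of genus $6$. The use of weight $11$ Euler characteristics follows Payne and Willwacher \cite{payne-willwacher} and Canning, Larson, Payne and Willwacher \cite{clpw}, who applied them to moduli spaces of curves.

Our argument does not identify the smallest counterexample. In particular, it does not decide whether there is one with $n=3$.

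In Section~\ref{sec2}, we reduce the theorem to a statement on nondegenerate subvarieties. Section~\ref{sec3} contains the computation in weight $11$. The two are combined in Section~\ref{sec4}.

All varieties and stacks are over $\mathbb{C}$, and parameter spaces may be reducible. A subvariety of a projective space is nondegenerate if no hyperplane contains it. We set $E(Y)=\sum e^{a,b}(Y)u^av^b$ and $q=uv$. We write $\Gr(j,m)$ for the Grassmannian of $j$-dimensional subspaces of $\mathbb{C}^m$.

\section{A sufficient condition for a nonzero term of odd weight}\label{sec2}

We first collect the properties of $E$ that we need. We then express $E(C_{p,d}(\PP^n))$ in terms of nondegenerate subvarieties, and show that their terms of odd weight cannot all cancel.

\subsection{The virtual Hodge polynomial}
The polynomial $E$ is additive for stratifications, so it is defined for constructible sets. It is invariant under bijective morphisms and multiplicative for Zariski locally trivial fibrations. For a separated Deligne--Mumford stack of finite type, it is defined to be that of the coarse space. Passing to a vector bundle of rank $h$ over such a stack multiplies $E$ by $q^h$.

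If the fibers of a surjective morphism $Y\to Y'$ are free orbits of a connected linear algebraic group $G$, then $E(Y)=E(G)E(Y')$. Indeed, after stratifying $Y'$ the morphism is a $G$-torsor, and $G$ acts trivially on its own cohomology. Finally, symmetric products satisfy \cite{cheah}
\begin{equation}\label{eq:sym}
\sum_{k\geq0}E(\mathrm{Sym}^kY)t^k=\prod_{a,b}(1-u^av^bt)^{-e^{a,b}(Y)}.
\end{equation}

Unipotent actions were applied to Chow varieties in \cite{hu-2013}. We use them through the following standard fact.

\begin{proposition}\label{proposition:2.1}
Let a unipotent group act on a variety, and let $Y$ be an invariant constructible subset. If every orbit in $Y$ has dimension at least $k$, then $q^k$ divides $E(Y)$.
\end{proposition}

\begin{proof}
By Rosenlicht's theorem \cite{rosenlicht} and noetherian induction, we may assume that there is a smooth geometric quotient $f\colon Y\to Y'$ of constant relative dimension $j\geq k$. Its fibers are affine spaces. Hence $Rf_!\QQ=\QQ(-j)[-2j]$ and $E(Y)=q^jE(Y')$.
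\end{proof}

\subsection{A generating function}
Fix $p\geq1$. Let $Y_{p,d,m}\subset C_{p,d}(\PP^{m-1})$ be the locus of nondegenerate integral subvarieties. Such a subvariety has degree at least $m-p$, so $Y_{p,d,m}$ is empty for $m>d+p$. Define
\[
I_d(x)=\sum_m E(Y_{p,d,m})\prod_{i=0}^{m-1}\frac{x-q^i}{q^m-q^i},
\qquad I=\sum_{d\geq1}I_d(x)t^d.
\]
At $x=q^{n+1}$, the product equals $E(\Gr(m,n+1))$. Sorting subvarieties by their linear span, we see that $I_d(q^{n+1})$ is the virtual Hodge polynomial of the locus of integral subvarieties in $C_{p,d}(\PP^n)$.

Let $\psi_k$ be the endomorphism of $\QQ(u,v)[x][[t]]$ that raises $u,v,x,t$ to their $k$-th powers. Put
\[
Z=\sum_{d\geq0}Z_d(x)t^d=\exp\Bigl(\sum_{k\geq1}\frac{\psi_k(I)}{k}\Bigr).
\]
An effective cycle is a sum of integral subvarieties in a unique way. Therefore, \eqref{eq:sym} gives
\[
E(C_{p,d}(\PP^n))=Z_d(q^{n+1}).
\]

Let $\iota$ change the signs of $u$ and $v$ and fix $x$ and $t$. We write $f^-=(f-\iota f)/2$. Since $\iota q=q$, taking $f^-$ commutes with the substitution $x=q^{n+1}$. We have $\iota\psi_k=\psi_k\iota$ for odd $k$, and $\iota\psi_k=\psi_k$ for even $k$. It follows that
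\begin{equation}\label{eq:odd}
\frac{Z}{\iota Z}=\exp\Bigl(2\sum_{k\text{ odd}}\frac{\psi_k(I^-)}{k}\Bigr).
\end{equation}

\subsection{A sufficient condition}

\begin{proposition}\label{proposition:2.2}
Suppose that $E(Y_{p,d_1,m_1})^-\neq0$ for some $d_1$ and $m_1$.
\begin{itemize}
\item[{\rm (1)}] There are $d\leq d_1$ and $n\leq m_1-1$ with $E(C_{p,d}(\PP^n))^-\neq0$.
\item[{\rm (2)}] For every sufficiently large $d$, we have $E(C_{p,d}(\PP^n))^-\neq0$ for all but finitely many $n$.
\end{itemize}
Both statements remain true if we put $u=v=z$ in the hypothesis and in the conclusions.
\end{proposition}

\begin{proof}
(1) Suppose not. By \eqref{eq:odd} and induction on $d$, we have $I_d^-(q^{n+1})=0$ for $d\leq d_1$ and $n\leq m_1-1$. Induction on $m$, with $n=m-1$, then gives $E(Y_{p,d_1,m})^-=0$ for $m\leq m_1$. This is a contradiction.

(2) The products in the definition of $I_d$ are fixed by $\iota$ and have distinct degrees in $x$. Hence $I^-\neq0$. Put $T=tx^{p+1}$ and $y=x^{-1}$. A monomial $t^dx^j$ of $I$ has $j\leq d+p$ and equals $T^dy^{(p+1)d-j}$. Its exponent of $y$ is at least $p(d-1)$. Thus $I$ lies in $\QQ(u,v)[T][[y]]$, and its constant term in $y$ is $T/E(GL_{p+1})$, which is fixed by $\iota$. We may therefore write
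\[
I^-=y^\delta P(T)+O(y^{\delta+1})
\]
with $\delta\geq1$ and a nonzero polynomial $P$. By \eqref{eq:odd},
\begin{equation}\label{eq:leading}
Z^-=y^\delta P(T)F(T)+O(y^{\delta+1}),
\end{equation}
where $F$ is the constant term of $Z$ in $y$.

We work over the complete valued field $K=\QQ(u)((q^{-1}))$. With $s=(p+1)^2$, we have
\[
\frac1{E(GL_{p+1})}=q^{-s}\prod_{i=1}^{p+1}(1-q^{-i})^{-1}=\sum_{j\geq s}b_jq^{-j},
\]
where every $b_j$ is a positive integer. Consequently,
\[
F(T)=\prod_{j\geq s}(1-q^{-j}T)^{-b_j}.
\]
Let $j$ be the least index such that $(1-q^{-j}T)^{b_j}$ does not divide $P$, and put $T=q^jS$. Then $PF=(1-S)^{-b}G(S)$, where $b\geq1$, the series $G$ converges on the closed unit disk, and $G(1)\neq0$. Divide $G$ by $(1-S)^b$ with remainder. This shows that the coefficient of $S^d$ in $PF$ is $c(d)+\epsilon_d$, where $c$ is a nonzero polynomial over $K$ and $\epsilon_d\to0$.

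The residue field of $K$ has characteristic zero. Hence $|c(d)|$ equals the Gauss norm of $c$ for all but finitely many integers $d$. So the coefficient of $T^d$ in $PF$ is nonzero for all large $d$. For such $d$, the polynomial $Z_d^-(x)$ is nonzero by \eqref{eq:leading}, and it vanishes at only finitely many of the values $q^{n+1}$.

For $u=v=z$, the same proof applies with $K=\QQ((z^{-1}))$.
\end{proof}

\section{Moduli of curves with divisors}\label{sec3}

For $g\geq1$ and positive integers $k_0,\dots,k_l$, let $\mathcal{S}_g(k_0,\dots,k_l)$ be the moduli stack of smooth connected projective curves of genus $g$ with effective divisors of degrees $k_0,\dots,k_l$. It is a separated Deligne--Mumford stack. After recalling the odd cohomology of $\Mbar_{g,n}$ in low degrees, we compute the terms of $E(\mathcal{S}_g(k_0,\dots,k_l))$ of odd weight at most $11$ when $g+l\leq6$.

\subsection{Odd cohomology of $\Mbar_{g,n}$}
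Let $\mathrm{Std}_n$ be the $(n-1)$-dimensional standard representation of the symmetric group $\mathfrak{S}_n$. Part (1) below is due to Arbarello and Cornalba \cite{arbarello-cornalba} and to Bergstr\"om, Faber and Payne \cite{bfp}. For parts (2) and (3), see Canning, Larson and Payne \cite{clp}.

\begin{proposition}\label{proposition:3.1}
The rational cohomology of $\Mbar_{g,n}$ has the following properties.
\begin{itemize}
\item[{\rm (1)}] It vanishes in degrees $1,3,5,7,9$.
\item[{\rm (2)}] It vanishes in degree $11$ unless $g=1$.
\item[{\rm (3)}] The only Hodge types in $H^{11}(\Mbar_{1,n})$ are $(11,0)$ and $(0,11)$. As a representation of $\mathfrak{S}_n$, we have $H^{11,0}(\Mbar_{1,n})\simeq\bigwedge^{10}\mathrm{Std}_n$.
\end{itemize}
\end{proposition}

\subsection{A sum over graphs}
Put $k=k_0+\dots+k_l$. Consider Hassett's moduli stack \cite{hassett} of stable curves of genus $g$ with $k$ marked points of weight $1/k$. It is smooth and proper, and the singular curves form a normal crossings divisor \cite{ulirsch}. The complement parametrizes smooth curves with $k$ points that may coincide. Its quotient by $\prod_i\mathfrak{S}_{k_i}$ has the same coarse space as $\mathcal{S}=\mathcal{S}_g(k_0,\dots,k_l)$.

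The strata of the compactified quotient are indexed by dual graphs $\Gamma$ of genus $g$ with $k_i$ legs of color $i$. By the valence of a vertex, we mean its number of half-edges, not counting legs. Stability says that a vertex of genus $0$ has valence at least $2$, and carries a leg if its valence is $2$. Automorphisms of $\Gamma$ may permute legs of the same color.

Let $\Mbar_\Gamma$ be the product of the Hassett spaces of the vertices, where half-edges have weight $1$. Let $|\Gamma|$ be the number of edges, and let $\det\Gamma$ be the determinant of the permutation representation on the edges. The weight spectral sequence gives
\begin{equation}\label{eq:graphs}
e^{a,b}(\mathcal{S})=(-1)^{a+b}\sum_\Gamma(-1)^{|\Gamma|}
\dim\bigl(H^{a,b}(\Mbar_\Gamma)\otimes\det\Gamma\bigr)^{\mathrm{Aut}\,\Gamma}.
\end{equation}

Hassett's reduction morphisms give an equivariant birational morphism
\[
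\prod_v\Mbar_{g_v,n_v}\to\Mbar_\Gamma,
\]
where $n_v$ counts both the half-edges and the legs at $v$. The pullback is injective on rational cohomology and bijective on $H^{a,0}$. By Proposition~\ref{proposition:3.1} and the K\"unneth formula, $\Mbar_\Gamma$ has no odd cohomology below degree $11$, and its only Hodge types in degree $11$ are $(11,0)$ and $(0,11)$. Moreover,
\begin{equation}\label{eq:forms}
H^{11,0}(\Mbar_\Gamma)\simeq\bigoplus_{g_v=1}{\textstyle\bigwedge^{10}}\,\mathrm{Std}_{n_v}.
\end{equation}

\subsection{The terms of weight $11$}

\begin{proposition}\label{proposition:3.2}
Suppose that $g\geq1$, $g+l\leq6$ and $k_0\geq6$. Modulo terms of weight at least $13$, we have
\[
E(\mathcal{S}_g(k_0,\dots,k_l))^-\equiv
\begin{cases}
0&\text{if }g\leq5,\\
-(u^{11}+v^{11})&\text{if }g=6.
\end{cases}
\]
\end{proposition}

\begin{proof}
By the preceding discussion and Hodge symmetry, it suffices to compute $e^{11,0}$. Let $v$ be a vertex of genus $1$ and valence $\nu$, carrying legs of $c$ different colors. Let $H$ be the group of color-preserving permutations of these legs. As a representation of $H$, the space $\mathrm{Std}_{n_v}$ is the sum of its invariant subspace, of dimension $\nu+c-1$, and one standard representation for each color. A positive exterior power of a standard representation has no invariants. Therefore,
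\begin{equation}\label{eq:invariants}
\bigl({\textstyle\bigwedge^{10}}\,\mathrm{Std}_{n_v}\bigr)^H
={\textstyle\bigwedge^{10}}\bigl(\mathrm{Std}_{n_v}^H\bigr),
\end{equation}
and this is zero unless $\nu+c\geq11$.

Consider the connected components of the topological space $\Gamma-\{v\}$, ignoring legs. Suppose that the $i$-th component has genus $g_i$ and is attached to $v$ by $\nu_i$ half-edges. Then
\[
g-1=\sum_i(g_i+\nu_i-1).
\]
If $\nu_i=1$, then $g_i\geq1$ by stability. Hence $\nu_i\leq2(g_i+\nu_i-1)$, with equality only if $\nu_i=2$ and $g_i=0$. It follows that
\[
\nu+c\leq(2g-2)+(l+1)\leq g+5.
\]
By \eqref{eq:graphs}, \eqref{eq:forms} and \eqref{eq:invariants}, we obtain $e^{11,0}=0$ for $g\leq5$.

Now let $g=6$, so that $l=0$. A graph can contribute only if equality holds throughout. It then consists of a vertex $v$ of genus $1$ with at least one leg, and five chains from $v$ to itself. Each chain has $b+1$ edges and $b$ vertices of genus $0$, for some $b\geq0$. These vertices carry positive numbers $a_1,\dots,a_b$ of legs. The space \eqref{eq:invariants} is the determinant of the permutation representation on the ten half-edges at $v$.

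Let $A$ be the graded super vector space with basis the sequences $(a_1,\dots,a_b)$ of positive integers, $b\geq0$. We give such a sequence degree $\sum a_i$ and parity $b+1$. Reversing a chain exchanges two half-edges at $v$ and reverses the order of $b+1$ edges. Accordingly, we define an involution of $A$ by
\[
\sigma(a_1,\dots,a_b)=-(-1)^{\lfloor(b+1)/2\rfloor}(a_b,\dots,a_1).
\]
Exchanging two chains is an even permutation of the half-edges at $v$, and it acts on $\det\Gamma$ by the Koszul sign. Hence the part of the sum in \eqref{eq:graphs} with $j$ legs at $v$ is the superdimension of the degree $k_0-j$ part of the super symmetric power $\mathrm{Sym}^5(A^\sigma)$.

We compute graded supertraces on $A$. The identity has supertrace
\[
\sum_{b\geq0}(-1)^{b+1}\Bigl(\frac t{1-t}\Bigr)^b=t-1.
\]
Only palindromes contribute to the supertrace of $\sigma$. Those of length $2i$ or $2i+1$ have sign $(-1)^i$, so this supertrace is
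\[
\Bigl(1+\frac t{1-t}\Bigr)\sum_{i\geq0}\Bigl(\frac{-t^2}{1-t^2}\Bigr)^i=1+t.
\]
Averaging, we find that $A^\sigma$ has graded superdimension $t$. The graded superdimension of a symmetric power depends only on that of the space, so $\mathrm{Sym}^5(A^\sigma)$ has graded superdimension $t^5$. Thus only $j=k_0-5\geq1$ contributes, and the sum in \eqref{eq:graphs} equals $1$. We conclude that $e^{11,0}=-1$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:1.1}}\label{sec4}

From now on, we assume $d\geq13$ and put
\[
m=d+p-6,\qquad N=\binom{d-5}2,\qquad Y_p=Y_{p,d,m}.
\]
For $X\in Y_p$, let $g(X)$ be the geometric genus of a general linear curve section. For $p=1$, this is the geometric genus of $X$. Let $Y_p^0$ and $Y_p^+$ be the constructible subsets where $g(X)=0$ and $g(X)>0$, respectively. We treat $Y_p^0$, then $Y_1^+$, and then $Y_p^+$ for $p\geq2$. The outcome is that $e^{N+11,N}(Y_p)=\pm1$ for large $d$, so that Proposition~\ref{proposition:2.2} applies.

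\subsection{Linear sections}
Let $L$ be a line bundle of degree $k\leq d$ on a smooth projective curve of genus $g$, and suppose that $h^0(L)\geq d-5$. Since $d-5>d/2+1$, Clifford's theorem shows that $L$ is nonspecial. By the Riemann--Roch theorem,
\begin{equation}\label{eq:clifford}
g+(d-k)\leq6.
\end{equation}
A general curve section of $X\in Y_p$ is integral and nondegenerate in $\PP^{d-6}$. Hence $g(X)\leq6$.

Let $X_p\to X$ be a projective resolution, and let $H$ be the pullback of a hyperplane. Successive general hyperplanes cut out smooth connected varieties $X_p\supset X_{p-1}\supset\dots\supset X_1$. The Kawamata--Viehweg vanishing theorem gives $H^i(X_j,\OO(-H))=0$ for $i<j$. Therefore, the restriction
\begin{equation}\label{eq:restriction}
H^1(X_j,\OO)\to H^1(X_{j-1},\OO)
\end{equation}
is injective for $j\geq2$ and bijective for $j\geq3$.

\subsection{Sectional genus zero}

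\begin{proposition}\label{proposition:4.1}
For every $p\geq1$, we have $E(Y_p^0)\in\ZZ[q]$.
\end{proposition}

\begin{proof}
Let $M_{k,j}$ be the variety of locally free quotients $\OO^{\oplus j}\to\mathcal{F}$ on $\PP^1$ of rank $p$ and degree $k$. Let $Q_{k,j}\subset M_{k,j}$ be the open subset where the map on global sections is injective.

The Quot scheme containing $M_{k,j}$ is smooth and projective, and has a torus action with finitely many fixed points \cite{stromme}. The same is true of the scheme of quotients of a given finite length of a vector bundle on $\PP^1$. By the Bia{\l}ynicki-Birula decomposition, their polynomials $E$ lie in $\ZZ[q]$. In the first Quot scheme, the locus of quotients with torsion of length $i$ maps to $M_{k-i,j}$. Its fiber parametrizes the length $i$ quotients of the kernel. This map is Zariski locally trivial over each stratum where the splitting type of the kernel is constant. Induction on $k$ gives $E(M_{k,j})\in\ZZ[q]$. Sorting by the kernel on global sections, we have
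\[
E(M_{k,j})=\sum_{i\leq j}E(\Gr(j-i,j))E(Q_{k,i}).
\]
Hence $E(Q_{k,j})\in\ZZ[q]$.

A point of $Q_{d,m}$ defines a generically finite morphism $\PP(\mathcal{F})\to\PP^{m-1}$ with $H^p=d$. Its image is nondegenerate, so it has degree at least $m-p=d-6>d/2$. The morphism is therefore birational onto its image, and we obtain a morphism $Q_{d,m}\to Y_p^0$.

We claim that it is surjective. Let $X\in Y_p^0$. By \eqref{eq:restriction}, all the groups $H^1(X_j,\OO)$ vanish. Thus $h^0(X_p,\OO(H))=d+p$, and the complete linear system maps $X_p$ birationally onto a variety of minimal degree $d$. Since $d\geq5$, this variety is a rational normal scroll \cite{eisenbud-harris}. It is the image of $\PP(\mathcal{F})$ for a bundle $\mathcal{F}$ on $\PP^1$ of rank $p$ and degree $d$. The $m$ coordinates on $X$ are independent linear forms without a common zero on the scroll. They give the required point of $Q_{d,m}$.

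On $\PP(\mathcal{F})$, the class $K+pH$ is $d-2$ times the class of a fiber. The space $H^0(K+pH)$ does not depend on the resolution of $X$. Hence $X$ determines the ruling, and the fibers of $Q_{d,m}\to Y_p^0$ are free orbits of $PGL_2$. Therefore, $E(Y_p^0)$ lies in $\QQ(q)\cap\ZZ[u,v]=\ZZ[q]$.
\end{proof}

\subsection{Curves of positive genus}
We remove base points by the familiar inclusion--exclusion over effective divisors; compare \cite{vakil-wood}.

\begin{proposition}\label{proposition:4.2}
We have $E(Y_1^+)=q^NR$, where $R\in\ZZ[u,v]$ and
\[
R^-\equiv(-1)^{d+1}(u^{11}+v^{11})
\]
modulo terms of weight at least $13$.
\end{proposition}

\begin{proof}
Put $r=d-6$. For $g\geq1$, let $\mathcal{W}_g(k_0,\dots,k_l)$ be the stack of tuples
\[
(C,L,s_0,\dots,s_r,D_1,\dots,D_l).
\]
Here $C$ is a smooth connected projective curve of genus $g$, and $L$ is a line bundle of degree $k_0$. The sections $s_i$ of $L$ are linearly independent, and $D_i$ is an effective divisor of degree $k_i\geq1$. Let $\mathcal{B}_g(k_0,\dots,k_l)$ be the open substack where the $s_i$ have no common zero.

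The stack $\mathcal{B}_g(d)$ parametrizes nondegenerate maps $C\to\PP^r$ of degree $d$. Since $r>d/2$, each such map is the normalization of its image. Together with \eqref{eq:clifford}, this gives
\[
E(Y_1^+)=\sum_{g=1}^6E(\mathcal{B}_g(d)).
\]
Splitting off the base divisor of the sections gives
\begin{multline*}
E(\mathcal{B}_g(k_0,\dots,k_l))=E(\mathcal{W}_g(k_0,\dots,k_l))\\
-\sum_{j\geq1}E(\mathcal{B}_g(k_0-j,k_1,\dots,k_l,j)).
\end{multline*}
By iterating, we obtain
\begin{equation}\label{eq:sieve}
E(Y_1^+)=\sum_{g=1}^6\ \sum_{l\geq0}\ \sum_{k_0+\dots+k_l=d}(-1)^lE(\mathcal{W}_g(k_0,\dots,k_l)).
\end{equation}

By \eqref{eq:clifford}, we may restrict the sum to $g+k_1+\dots+k_l\leq6$. Then $g+l\leq6$ and $k_0\geq g+7>2g-2$. Every line bundle of degree $k_0$ therefore has exactly $h=k_0+1-g\geq r+1$ independent sections. The pair $(L,s_0)$ is equivalent to an effective divisor of degree $k_0$. For $1\leq i\leq r$, the section $s_i$ is then chosen in a vector bundle of rank $h$, outside a subbundle of rank $i$. Hence
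\[
E(\mathcal{W}_g(k_0,\dots,k_l))=E(\mathcal{S}_g(k_0,\dots,k_l))\prod_{i=1}^r(q^h-q^i).
\]
The product is a polynomial in $q$ with lowest term $(-1)^rq^N$. Thus every term of \eqref{eq:sieve} is divisible by $q^N$. After division, Proposition~\ref{proposition:3.2} shows that only the term with $g=6$ and $l=0$ contributes in odd weight at most $11$. Its contribution is $(-1)^{r+1}(u^{11}+v^{11})$.
\end{proof}

\subsection{Varieties of higher dimension}
We need the following theorem of Hartshorne \cite{hartshorne}. Suppose that a smooth curve $C$ of genus $g$ on a smooth projective surface satisfies $C^2>4g+5$. Then there is a birational map to a geometrically ruled surface that is an isomorphism near $C$ and takes $C$ to a section.

\begin{proposition}\label{proposition:4.3}
Suppose that $p\geq2$, $d\geq30$ and $X\in Y_p^+$. Then there is a dominant rational map from $X$ to a curve of positive genus whose general fiber is a linear space of dimension $p-1$.
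\end{proposition}

\begin{proof}
The curve $X_1\subset X_2$ has self-intersection $d>4g(X)+5$. By Hartshorne's theorem, $X_2$ is birationally ruled over $X_1$, and the fibers have $H$-degree $1$. Since $g(X)\geq1$, this ruling is the Albanese fibration of $X_2$. This proves the case $p=2$.

Let $p\geq3$. By \eqref{eq:restriction}, the map $\mathrm{Alb}(X_2)\to\mathrm{Alb}(X_p)$ is an isogeny. So the Albanese map of $X_p$ has generic rank $1$ on $X_2$. A general surface section through a general point has a general tangent plane there. Hence the Albanese map has generic rank $1$ on $X_p$. Its Stein factorization is a fibration $\pi\colon X_p\to C$ over a curve of positive genus.

Let $F$ be a general fiber of $\pi$. By Bertini's theorem, $F\cap X_2$ is an integral curve. It is a general fiber of $\pi|_{X_2}$, and hence a fiber of the ruling. Thus $H^{p-1}\cdot F=1$, and the image of $F$ in $X$ is a linear space.
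\end{proof}

\begin{proposition}\label{proposition:4.4}
If $p\geq2$ and $d\geq30$, then $E(Y_p^+)\equiv E(Y_1^+)\pmod{q^{N+1}}$.
\end{proposition}

\begin{proof}
First consider the members of $Y_p^+$ that are cones over curves, with a vertex of dimension $p-2$. The vertex is unique, so they contribute
\[
E(\Gr(p-1,m))E(Y_1^+).
\]
By Proposition~\ref{proposition:4.2}, this is congruent to $E(Y_1^+)$ modulo $q^{N+1}$.

Let $X\in Y_p^+$ be any other member, and let $U\subset GL_m$ be a maximal unipotent subgroup. By Proposition~\ref{proposition:2.1}, it suffices to show that the $U$-orbit of $X$ has dimension greater than $N$. Let $\mathfrak{u}$ be the Lie algebra of the stabilizer of $X$ in $U$. The orbits of this stabilizer on $X$ are affine spaces. Hence the rational map of Proposition~\ref{proposition:4.3} is constant on general orbits. Consequently, $\mathfrak{u}$ preserves the $p$-dimensional subspace $\Lambda\subset\mathbb{C}^m$ underlying a general fiber.

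Choose coordinates $s_1,\dots,s_m$ such that $s_j\circ\phi$ lies in the span of $s_1,\dots,s_{j-1}$ for all $\phi$ in the Lie algebra of $U$. Let $j_1<\dots<j_p$ be the indices $j$ at which the rank of $s_1,\dots,s_j$ on a general $\Lambda$ increases. Since $X$ is nondegenerate, $j_1=1$.

The forms $s_{j_1},\dots,s_{j_p}$ give a basis of $\Lambda^*$. If $\phi\in\mathfrak{u}$ satisfies $s_{j_i}\circ\phi=0$ for all $i$, then $\phi$ vanishes on the general $\Lambda$. These subspaces span $\mathbb{C}^m$, so $\phi=0$. Therefore,
\[
\dim\mathfrak{u}\leq\sum_{i=2}^p(j_i-1).
\]

We have $j_i\leq m-p+i$ for all $i$. If $j_2=m-p+2$, then $s_1,\dots,s_{m-p+1}$ have rank $1$ on $\Lambda$. Their common kernel in $\mathbb{C}^m$, which has dimension $p-1$, then lies in every general $\Lambda$. This would make $X$ a cone over a curve. Hence $j_2<m-p+2$, and
\[
\dim U-\dim\mathfrak{u}>\binom m2-\sum_{i=2}^p(m-p+i-1)=\binom{m-p+1}2=N.\qedhere
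\]
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:1.1}}

\begin{proof}[Proof of Theorem~\ref{theorem:1.1}]
Take $d=13$ if $p=1$, and $d=30$ if $p\geq2$. Propositions~\ref{proposition:4.1}, \ref{proposition:4.2} and \ref{proposition:4.4} give
\[
e^{N+11,N}(Y_{p,d,d+p-6})=(-1)^{d+1}.
\]
This number has odd weight, so the first assertion follows from Proposition~\ref{proposition:2.2}~(2).

For $p=1$ and $d=13$, we have $m=8$ and $N=28$. Put $u=v=z$. By Propositions~\ref{proposition:4.1} and \ref{proposition:4.2}, the lowest term of $E(Y_{1,13,8})^-$ becomes $2z^{67}$. The assertions on virtual Betti numbers now follow from the two parts of Proposition~\ref{proposition:2.2}, applied with $u=v=z$.
\end{proof}

\BibSpec{arXiv}{%
  +{}{\PrintAuthors}{author}
  +{,}{ \textit}{title}
  +{}{ \parenthesize}{date}
  +{,}{ arXiv:}{eprint}
}

\begin{bibdiv}[References]
\begin{biblist}

\bib{arbarello-cornalba}{article}{
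 author={Arbarello, Enrico},
 author={Cornalba, Maurizio},
 title={Calculating cohomology groups of moduli spaces of curves via algebraic geometry},
 journal={Inst. Hautes \'Etudes Sci. Publ. Math.},
 volume={88}, date={1998}, pages={97--127},
}

\bib{bfp}{article}{
 author={Bergstr\"om, Jonas},
 author={Faber, Carel},
 author={Payne, Sam},
 title={Polynomial point counts and odd cohomology vanishing on moduli spaces of stable curves},
 journal={Ann. of Math. (2)},
 volume={199}, date={2024}, pages={1323--1365},
}

\bib{clp}{article}{
 author={Canning, Samir},
 author={Larson, Hannah},
 author={Payne, Sam},
 title={The eleventh cohomology group of $\overline{\mathcal{M}}_{g,n}$},
 journal={Forum Math. Sigma},
 volume={11}, date={2023}, pages={Paper No. e62},
}

\bib{clpw}{arXiv}{
 author={Canning, Samir},
 author={Larson, Hannah},
 author={Payne, Sam},
 author={Willwacher, Thomas},
 title={Moduli spaces of curves with polynomial point counts},
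 date={2024}, eprint={2410.09913},
}

\bib{cheah}{article}{
 author={Cheah, Jan},
 title={On the cohomology of Hilbert schemes of points},
 journal={J. Algebraic Geom.},
 volume={5}, date={1996}, pages={479--511},
}

\bib{chen-hu}{arXiv}{
 author={Chen, Youming},
 author={Hu, Wenchuan},
 title={Chow groups and odd homology of Chow varieties of space curves},
 date={2026}, eprint={2611.35779},
}

\bib{eisenbud-harris}{article}{
 author={Eisenbud, David},
 author={Harris, Joe},
 title={On varieties of minimal degree (a centennial account)},
 journal={Proc. Sympos. Pure Math.},
 volume={46}, date={1987}, pages={3--13},
}

\bib{hartshorne}{article}{
 author={Hartshorne, Robin},
 title={Curves with high self-intersection on algebraic surfaces},
 journal={Inst. Hautes \'Etudes Sci. Publ. Math.},
 volume={36}, date={1969}, pages={111--125},
}

\bib{hassett}{article}{
 author={Hassett, Brendan},
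 title={Moduli spaces of weighted pointed stable curves},
 journal={Adv. Math.},
 volume={173}, date={2003}, pages={316--352},
}

\bib{hausel-villegas}{article}{
 author={Hausel, Tam\'as},
 author={Rodriguez-Villegas, Fernando},
 title={Mixed Hodge polynomials of character varieties},
 journal={Invent. Math.},
 volume={174}, date={2008}, pages={555--624},
 note={With an appendix by N. M. Katz},
}

\bib{hu-2013}{article}{
 author={Hu, Wenchuan},
 title={On additive invariants of actions of additive and multiplicative groups},
 journal={J. K-Theory},
 volume={12}, date={2013}, pages={551--568},
}

\bib{hu-2021}{article}{
 author={Hu, Wenchuan},
 title={The multiplicative group action on singular varieties and Chow varieties},
 journal={J. Pure Appl. Algebra},
 volume={225}, date={2021},
 note={arXiv:1911.04707},
}

\bib{lawson-yau}{article}{
 author={Lawson, H. Blaine},
 author={Yau, Stephen S.-T.},
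 title={Holomorphic symmetries},
 journal={Ann. Sci. \'Ecole Norm. Sup. (4)},
 volume={20}, date={1987}, pages={557--577},
}

\bib{payne-willwacher}{article}{
 author={Payne, Sam},
 author={Willwacher, Thomas},
 title={Weight 11 compactly supported cohomology of moduli spaces of curves},
 journal={Int. Math. Res. Not. IMRN},
 date={2024}, pages={7060--7098},
}

\bib{rosenlicht}{article}{
 author={Rosenlicht, Maxwell},
 title={Some basic theorems on algebraic groups},
 journal={Amer. J. Math.},
 volume={78}, date={1956}, pages={401--443},
}

\bib{stromme}{article}{
 author={Str{\o}mme, Stein Arild},
 title={On parametrized rational curves in Grassmann varieties},
 book={
  title={Space curves (Rocca di Papa, 1985)},
  series={Lecture Notes in Math.},
  volume={1266},
  publisher={Springer, Berlin},
 },
 date={1987}, pages={251--272},
}

\bib{ulirsch}{article}{
 author={Ulirsch, Martin},
 title={Tropical geometry of moduli spaces of weighted stable curves},
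 journal={J. Lond. Math. Soc. (2)},
 volume={92}, date={2015}, pages={427--450},
}

\bib{vakil-wood}{article}{
 author={Vakil, Ravi},
 author={Wood, Melanie Matchett},
 title={Discriminants in the Grothendieck ring},
 journal={Duke Math. J.},
 volume={164}, date={2015}, pages={1139--1185},
}

\end{biblist}
\end{bibdiv}
\end{document}
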